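\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cl}{\underline{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\allowdisplaybreaks

\begin{document}

\title{On the Optimality of Superposition Coding for Bistatic ISAC Over Vector Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much rate superposition coding can lose in bistatic integrated sensing and communications (ISAC). We first consider parallel channels and prove that the single-letter superposition bound $\Cl(D)$ equals the capacity-distortion function $C(D)$ under a condition weaker than componentwise degradedness. We also exhibit a less noisy channel with three inputs on which equality fails, for this bound and for each of its finite-letter extensions. We then turn to general vector channels and prove that $(1-1/e)\,C(D)\le\Cl(D)\le C(D)$ for every finite-alphabet channel and every distortion measure. The constant $1-1/e$ is the best possible, even for products of two reversely degraded channels if the distortion need not be additive. Finally, for Gaussian channels with arbitrary channel matrices and additive Gaussian states, we show that no loss occurs under squared error, and we express the capacity-distortion-power function as a convex program.
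\end{abstract}

\section{Introduction}

In integrated sensing and communications (ISAC), one transmitted signal both carries data and probes the environment~\cite{Liu}. When the environment is modeled as a random channel state, the two tasks are linked by the capacity-distortion function $C(D)$, the largest reliable rate compatible with estimating the state within distortion $D$.

The monostatic problem, where the sensing receiver (Rx) knows the signal sent by the transmitter (Tx), has a single-letter solution for all discrete memoryless channels~\cite{Kobayashi,Ahmadipour}. There the distortion constraint only restricts the input distribution.

A bistatic sensing Rx does not know the message, and it benefits from whatever it can learn about the codeword. Jiao et al.~\cite{Jiao} used superposition coding to let it decode part of the message. They obtained a single-letter lower bound $\Cl(D)$ and proved it tight for degraded channels. Chen et al.~\cite{Chen} treated logarithmic loss without state information at the communication Rx, and solved the degraded binary and scalar Gaussian models. Recently, Peng et al.~\cite{Peng} proved that $C(D)=\Cl(D)$ in two settings with no global degradation order. The first consists of parallel channels with additive distortion whose components are each degraded in some direction. The second consists of vector Gaussian channels with identity channel matrices under squared error.

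However, these works leave open whether $C(D)=\Cl(D)$ holds in general and, if not, how large the gap can be. Their converses rest on degradedness, either assumed or created by channel enhancement. For broadcast channels, multi-letter codes are known to beat superposition coding with three receivers~\cite{NairYaz} and Marton's bound with two~\cite{Huang}. Those examples concern the decoding of several messages and do not settle the present question.

We show that equality can fail, and we find the worst case exactly. Our results are as follows.
\begin{itemize}
\item \emph{Parallel channels:} We characterize $C(D)$ for products of piecewise ordered channels (Theorem~\ref{thm:par}). This class contains that of~\cite[Theorem~1]{Peng} and allows components on which the sensing channel is only more capable. In the opposite direction, degradedness cannot be weakened even to the less noisy order. For one ternary-input channel, every finite-letter superposition bound is strictly suboptimal at small distortion (Theorem~\ref{thm:ternary}).
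\item \emph{General vector channels:} Our main result is
\begin{equation}\label{eq:main}
\inf\frac{\Cl(D)}{C(D)}=1-\frac1e,
\end{equation}
where the infimum is over all finite-alphabet channels, distortion measures, and $D$ with $C(D)>0$. It follows from a new single-letter converse (Theorem~\ref{thm:upper}) and an explicit family of channels (Theorem~\ref{thm:sharp}). For the Gaussian model, we extend the characterization in~\cite[Sec.~IV-B]{Peng} to channel matrices of any size and rank and put it in convex form (Theorem~\ref{thm:gauss}).
\end{itemize}

Section~\ref{sec:model} gives the model and recalls the superposition bound. Sections~\ref{sec:par} and~\ref{sec:gen} treat parallel and general channels, respectively, and Section~\ref{sec:concl} concludes.

\emph{Notation}: Boldface marks the full input, outputs, and state of a vector channel. We write $[a:b]=\{a,\ldots,b\}$, and $X^{n\setminus t}$ is $X^n$ with its $t$th entry removed. Logarithms are binary, $H_b$ is the binary entropy function, and $1\{\cdot\}$ is an indicator. For matrices, $\succeq$ is the positive semidefinite order and $|A|$ is the determinant. For symmetric $A$, the matrix $A_+$ is obtained by setting the negative eigenvalues to zero.

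\section{System Model}\label{sec:model}

We use the model of~\cite{Peng}. The Tx maps a message $M$, uniform on $\mathcal M$, to a codeword $\X^n$ and sends it over the memoryless channel $p_{\bS}\,p_{\Y_1\Y_2|\X\bS}$. The communication Rx computes $\hat M$ from $\Y_1^n$. The sensing Rx, which knows the code, computes $\hat\bS^n$ from $\Y_2^n$. All alphabets are finite except in Section~\ref{sec:gauss}. Given a distortion measure $d:\mathcal S\times\hat{\mathcal S}\to[0,\infty)$, let
\[
d^*(\bS|\Theta):=\min_{\hat s(\cdot)}\mathbb E[d(\bS,\hat s(\Theta))].
\]

\begin{definition}\label{def:ach}
A pair $(R,D)$ is achievable if, for every $\epsilon>0$ and all large $n$, some code has $\frac1n\log|\mathcal M|\ge R-\epsilon$, $\mathbb P\{\hat M\ne M\}\le\epsilon$, and $\frac1n\sum_t\mathbb E[d(\bS_t,\hat\bS_t)]\le D+\epsilon$. The supremum of such $R$ is $C(D)$.
\end{definition}

We assume throughout that $D\ge\min_{p_\X}d^*(\bS|\X,\Y_2)$, since smaller distortions are not achievable. Every auxiliary variable $\U$ satisfies the Markov chain $\U\leftrightarrow\X\leftrightarrow(\Y_1,\Y_2,\bS)$. Put
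\[
\Delta(\U):=I(\X;\Y_1|\U)-I(\X;\Y_2|\U),
\]
so that $I(\X;\Y_1|\U)+I(\U;\Y_2)=I(\X;\Y_2)+\Delta(\U)$. The superposition bound~\cite{Jiao,Chen}, in the form of~\cite[Theorem~2]{Peng}, states that
\begin{equation}\label{eq:lower}
C(D)\ge\Cl(D):=\max_{p_{\U\X}:\ d^*(\bS|\U,\Y_2)\le D}\min\{I(\X;\Y_1),\ I(\X;\Y_2)+\Delta(\U)\}.
\end{equation}
Applying it to blocks of $m$ channel uses gives $C(D)\ge\Cl_m(D)$, where
\[
\Cl_m(D):=\frac1m\max_{p_{\U\X^m}}\min\{I(\X^m;\Y_1^m),\ I(\X^m;\Y_1^m|\U)+I(\U;\Y_2^m)\}
\]
subject to $\frac1m\sum_td^*(\bS_t|\U,\Y_2^m)\le D$.

\begin{remark}\label{rem:basic}
Three standard facts are used in the converses. First, $C(D)$ depends only on $p_{\Y_1|\X}$ and $p_{\Y_2\bS|\X}$, so we take $\Y_1$ and $(\Y_2,\bS)$ to be conditionally independent given $\X$. Second, by Fano's inequality, if $(R,D)$ is achievable, then for every $\epsilon>0$ there are $n$ and $p_{\X^n}$ with
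\begin{equation}\label{eq:fano}
\frac1nI(\X^n;\Y_1^n)\ge R-\epsilon,\qquad \frac1n\sum_{t=1}^nd^*(\bS_t|\Y_2^n)\le D+\epsilon.
\end{equation}
Third, by the support lemma~\cite[Appendix~C]{EK}, $|\mathcal U|\le|\mathcal X|+1$ suffices to preserve $p_\X$, $\Delta(\U)$, and $d^*(\bS|\U,\Y_2)$. By compactness, the single-letter maxima below are therefore attained and right-continuous in $D$.
\end{remark}

\section{Parallel Channels}\label{sec:par}

In this section, $\X=(X_1,\ldots,X_K)$, and the outputs, state, and estimate are split in the same way. We assume that
\[
p_{\Y_1\Y_2\bS|\X}=\prod_{k=1}^Kp_{S_k}p_{Y_{1k}Y_{2k}|X_kS_k},\qquad d(\mathbf s,\hat{\mathbf s})=\sum_{k=1}^Kd_k(s_k,\hat s_k).
\]

\begin{definition}
The $k$th component is \emph{piecewise ordered} if $\mathcal X_k$ has a partition into cells such that $Y_{2k}$ determines the cell containing $X_k$, and each cell is assigned one of two types:
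\begin{itemize}
\item[(A)] $I(X_k;Y_{1k})\le I(X_k;Y_{2k})$ for every input distribution on the cell, i.e., the sensing channel is more capable there;
\item[(B)] on the cell, $p_{Y_{2k}|X_k}$ is stochastically degraded with respect to $p_{Y_{1k}|X_k}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:par}
If every component is piecewise ordered, then
\begin{equation}\label{eq:par}
C(D)=\Cl(D)=\max\min\Big\{\sum_kI(X_k;Y_{1k}),\ \sum_k\big[I(X_k;Y_{1k}|U_k)+I(U_k;Y_{2k})\big]\Big\},
\end{equation}
where the maximum is over $\prod_kp_{U_kX_k}$ with $\sum_kd_k^*(S_k|U_k,Y_{2k})\le D$.
\end{theorem}

\begin{remark}
If a component is a single cell of type (A), then $U_k=X_k$ is optimal. Taking one cell per component thus recovers~\cite[Theorem~1]{Peng}, with ``more capable'' in place of degradedness in that direction. Several cells give further cases. For example, let $Y_{2k}=X_k+S_k$ in a finite abelian group, with $S_k$ uniform on a subgroup. The cosets are then cells of type (B), whatever the communication channel is.
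\end{remark}

\subsection{Achievability}

Use $\U=(U_1,\ldots,U_K)$ with a product distribution in~\eqref{eq:lower}. The information terms and the distortion split over the components, so $\Cl(D)$ is at least the maximum in~\eqref{eq:par}.

\subsection{Converse}

Let $F_k$ be the cell of $X_k$. Introduce an auxiliary output $J_k$ whose law given $X_k$ is that of $(F_k,Y_{2k})$ on cells of type (A) and that of $(F_k,Y_{1k})$ on cells of type (B). Since $Y_{2k}$ is degraded with respect to $J_k$, we may couple them so that $X_k\leftrightarrow J_k\leftrightarrow Y_{2k}$, keeping $p_{Y_{2k}S_k|X_k}$ unchanged. For every input distribution,
\begin{equation}\label{eq:mc}
I(X_k;Y_{1k})\le H(F_k)+I(X_k;Y_{1k}|F_k)\le H(F_k)+I(X_k;J_k|F_k)=I(X_k;J_k).
\end{equation}

Take $p_{\X^n}$ satisfying~\eqref{eq:fano}, and index the $Kn$ positions by $j=(k,t)$. If $\Theta$ consists of outputs at positions other than $j$, then~\eqref{eq:mc} gives
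\[
I(\X^n;\Theta,Y_{1,j})=I(\X^n;\Theta)+I(X_j;Y_{1,j}|\Theta)\le I(\X^n;\Theta,J_j).
\]
We may therefore replace the communication outputs by the auxiliary outputs one at a time. Let $V_j$ be the collection of all sensing outputs except $Y_{2,j}$. Then
\begin{align}
I(\X^n;\Y_1^n)&\le I(\X^n;\Y_2^n)+I(\X^n;\mathbf J^n|\Y_2^n)\notag\\
&\overset{(a)}{\le}\sum_j\big[I(X_j;Y_{2,j})+I(X_j;J_j|V_j,Y_{2,j})\big]\notag\\
&\overset{(b)}{=}\sum_j\big[I(X_j;Y_{2,j})+I(X_j;J_j|V_j,F_j)-I(X_j;Y_{2,j}|V_j,F_j)\big],\label{eq:parconv}
\end{align}
where $(a)$ uses memorylessness and subadditivity of entropy, and $(b)$ holds because $Y_{2,j}$ determines $F_j$ and $X_j\leftrightarrow J_j\leftrightarrow Y_{2,j}$.

Set $U_j=(V_j,F_j,X_j)$ on cells of type (A) and $U_j=(V_j,F_j)$ on cells of type (B). The difference of the last two terms in~\eqref{eq:parconv} equals $I(X_j;Y_{1,j}|U_j)-I(X_j;Y_{2,j}|U_j)$. Indeed, both differences vanish on cells of type (A), and they agree term by term on cells of type (B). Hence
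\[
I(\X^n;\Y_1^n)\le\sum_j\big[I(X_j;Y_{1,j}|U_j)+I(U_j;Y_{2,j})\big].
\]
Also $I(\X^n;\Y_1^n)\le\sum_jI(X_j;Y_{1,j})$. Since $(U_j,Y_{2,j})$ determines $\Y_2^n$, we have $d_k^*(S_j|U_j,Y_{2,j})\le d_k^*(S_j|\Y_2^n)$.

Let $Q$ be an independent uniform time index, and put $U_k=(Q,U_{k,Q})$ and $X_k=X_{k,Q}$. Both terms of the minimum in~\eqref{eq:par} are then at least $R-\epsilon$, and the distortion is at most $D+\epsilon$. These quantities depend only on the marginals $p_{U_kX_k}$, so we may pass to their product. Letting $\epsilon\to0$ proves Theorem~\ref{thm:par}.

\subsection{A Special Ternary Case}

The communication channel is \emph{less noisy} than the sensing channel if $I(U;Y_1)\ge I(U;Y_2)$ for all $p_{UX}$. We now show that this order cannot replace degradedness in (B), even when $K=1$.

Let $X\in\mathbb Z_3$, and let $Y_1$ be $X$ erased with probability $1/2$, independently of the state. The state is $S=(B,T)$, where $B$ is uniform on $\mathbb Z_3\cup\{*\}$ and $T$ is independent and uniform on $\mathbb Z_3$. Set
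\begin{equation}\label{eq:tern}
Y_2=(B,\ 1\{X=B\},\ X+T),\qquad d((b,\tau),\hat s)=1\{\tau=\hat s\},\quad \hat s\in\mathbb Z_3.
\end{equation}
The sensing Rx must thus name a value that $T$ does not take. The sum $X+T$ is independent of $(X,B)$. It carries no information about $X$, but it makes ruling out a value of $T$ equivalent to ruling out a value of $X$. We have
\[
I(X;Y_2)=\tfrac14\sum_xH_b(p_X(x))\le c:=\tfrac34H_b(\tfrac13)=\tfrac34\log3-\tfrac12,
\]
with equality for uniform $X$.

\begin{theorem}\label{thm:ternary}
In this model the communication channel is less noisy than the sensing channel. For all $n,m\ge1$,
\begin{align}
C(4^{-n}/3)&\ge c+(2-\log3)\,\frac{2^{-n}-4^{-n}}{n},\label{eq:ternlow}\\
\Cl_m(D)&\le c+H_b(4^mD)\qquad\text{if }4^mD\le\tfrac12.\label{eq:ternup}
\end{align}
Consequently, for every $m$, we have $C(D)>\Cl_m(D)$ for all sufficiently small $D>0$.
\end{theorem}

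\begin{IEEEproof}
The less noisy property is checked in Appendix~\ref{app:ln}.

For~\eqref{eq:ternlow}, evaluate $\Cl_n$ with $X^n$ uniform and $U=(X_t-X_1)_{t=1}^n$. Given $U$, the input is a shifted repetition of the uniform symbol $X_1$, and each $B_t\ne*$ tests $X_1$ against a uniformly random value. One test already rules out a value of every $X_t$. The distortion is therefore $4^{-n}/3$.

No value is tested with probability $4^{-n}$. Exactly one distinct value is tested with probability $3(2^{-n}-4^{-n})$, leaving entropy $2/3$. Two distinct tests determine $X_1$. Thus
\[
H(X_1|U,Y_2^n)=4^{-n}\log3+2(2^{-n}-4^{-n}),\qquad H(X_1|U,Y_1^n)=2^{-n}\log3.
\]
The difference is $(2-\log3)(2^{-n}-4^{-n})$, and $I(X^n;Y_2^n)=nc$. So the second term in $\Cl_n$ equals the right side of~\eqref{eq:ternlow}. The first term is $\frac12\log3=c+\frac14(2-\log3)$, which is no smaller.

For~\eqref{eq:ternup}, take any feasible $p_{UX^m}$. With probability $4^{-m}$, all $B_t$ equal $*$, and then $Y_2^m$ is independent of $(U,X^m)$. Hence there are functions $\xi_t$ for which $W_t:=1\{X_t=\xi_t(U)\}$ satisfies $\frac1m\sum_t\mathbb E[W_t]\le4^mD$. Given $(U,W^m)$, each $X_t$ takes at most two values. On any two inputs, both channels are equivalent to a binary erasure channel with erasure probability $1/2$. Therefore
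\begin{align*}
I(X^m;Y_1^m|U)&\le H(W^m)+I(X^m;Y_1^m|U,W^m)\\
&=H(W^m)+I(X^m;Y_2^m|U,W^m)\\
&\le mH_b(4^mD)+I(X^m;Y_2^m|U).
\end{align*}
Adding $I(U;Y_2^m)$ and using $I(X^m;Y_2^m)\le mc$ gives~\eqref{eq:ternup}.

Finally, \eqref{eq:ternlow} and monotonicity show that $C(D)-c$ is at least of order $\sqrt D/\log(1/D)$ as $D\to0$. For fixed $m$, $H_b(4^mD)=O(D\log(1/D))$.
\end{IEEEproof}

\section{General Vector Channels}\label{sec:gen}

We now drop all assumptions on the channel and the distortion measure. Sections~\ref{sec:bounds} and~\ref{sec:linear} prove the two halves of~\eqref{eq:main}, and Section~\ref{sec:gauss} treats the Gaussian model.

\subsection{Single-Letter Bounds}\label{sec:bounds}

\begin{theorem}\label{thm:upper}
For every finite-alphabet channel and distortion measure,
\begin{equation}\label{eq:upper}
C(D)\le\max_{p_{\U\X}:\ d^*(\bS|\U,\Y_2)\le D}\min\Big\{I(\X;\Y_1),\ \frac{e}{e-1}I(\X;\Y_2)+\Delta(\U)\Big\}\le\frac{e}{e-1}\,\Cl(D).
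\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:upper}.
\end{IEEEproof}

\begin{theorem}\label{thm:sharp}
For every integer $L\ge3$, put $N=L^L$ and $D_L=2^{-N/L}$. There are a finite-alphabet channel and a distortion measure for which $C(D_L)=N$ and
\begin{equation}\label{eq:sharp}
\frac{\Cl(D_L)}{C(D_L)}\le1-\Big(1-\frac1L\Big)^L+\frac{L+1}{N}+D_L.
\end{equation}
The channel is a product of two reversely degraded channels.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:linear}.
\end{IEEEproof}

The right side of~\eqref{eq:sharp} is below $0.86$ for $L=3$ and tends to $1-1/e$. This establishes~\eqref{eq:main}. It also shows that the coefficient $e/(e-1)$ inside the maximum in~\eqref{eq:upper} cannot be lowered, and that additivity of the distortion cannot be dropped from Theorem~\ref{thm:par} or from~\cite[Theorem~1]{Peng}.

\begin{remark}
The upper bound in~\cite[Theorem~3]{Peng} has the second term $I(\U;\Y_2)+I(\X;\Y_1,\Y_2|\U)$. One can extract $C(D)\le2\Cl(D)$ from it. With conditionally independent outputs, its objective is at most $\min\{I(\X;\Y_1),I(\X;\Y_2)\}+I(\X;\Y_1|\U)$, and each of these two summands is at most $\Cl(D)$. The auxiliary variable there consists of the sensing outputs at the other times. The optimal constant comes from adding a random fraction of the communication outputs to it.
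\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:upper} borrows the multilinear extension and the exponential weighting used in submodular maximization~\cite{CCPV,FW}. Its derivative identity is of the kind behind the area theorem in~\cite{AKB}. The constant $1-1/e$ also arises from submodularity in~\cite{BF}, for the different problem of one-shot success probability.
\end{remark}

\subsection{A Special Linear Case}\label{sec:linear}

All arithmetic in this subsection is over $\mathbb F_2$. The input is $\X=(X_0,X_1,\ldots,X_L)$ with each $X_i\in\mathbb F_2^N$, and we write $\bar X=(X_1,\ldots,X_L)$.

\textit{Channel:} Let $B$ be a random $N\times LN$ matrix with rows indexed by $\omega\in[1:L]^L$ and columns grouped into $L$ blocks of size $N$. Put $\sigma(\omega)=\{i:\omega_i=1\}$. Row $\omega$ has independent uniform entries in the blocks $i\in\sigma(\omega)$ and is zero elsewhere. The rows are independent. Let $\mathbf T$ be uniform on $\mathcal X$ and independent of $B$, and set
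\[
\bS=(B,\mathbf T),\qquad \Y_1=X_0,\qquad \Y_2=(B,\ B\bar X,\ \X+\mathbf T).
\]
This is a product of two channels, with inputs $X_0$ and $\bar X$. On the first, the sensing output is independent of the input. On the second, the communication output is constant. The two components are thus degraded in opposite directions.

For $\cJ\subseteq[1:L]$, the number of rows with $\sigma(\omega)\not\subseteq\cJ$ is
\begin{equation}\label{eq:r}
r(\cJ)=N-L^{|\cJ|}(L-1)^{L-|\cJ|}.
\end{equation}
The sum $\X+\mathbf T$ is independent of $(\X,B)$, and rows with $\sigma(\omega)=\emptyset$ vanish. Hence
\begin{equation}\label{eq:I2}
I(\X;\Y_2)=H(B\bar X|B)\le r(\emptyset)=N\big(1-(1-1/L)^L\big).
\end{equation}

\textit{Distortion:} Call a nonempty list $\cL\subseteq\mathcal X$ \emph{admissible} if the following holds for every $\cJ\subseteq[1:L]$: among the members of $\cL$ with any given value of $x_\cJ:=(x_i)_{i\in\cJ}$, the block $x_0$ takes at most $2^{r(\cJ)}$ values. Translates of admissible lists are admissible. The reconstruction alphabet is the set of admissible lists, and
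\[
d((b,\boldsymbol\tau),\cL)=\frac{1\{b=0,\ \boldsymbol\tau\notin\cL\}}{\mathbb P\{B=0\}}.
\]
Given $B=0$, the output $\Y_2$ is independent of $(\U,\X)$, and $\mathbf T\in\cL$ if and only if $\X\in\cL+(\X+\mathbf T)$. Therefore
\begin{equation}\label{eq:list}
d^*(\bS|\U,\Y_2)=\min_{\cL(\cdot)}\mathbb P\{\X\notin\cL(\U)\},
\end{equation}
where $\cL(\cdot)$ ranges over maps into the admissible lists.

\subsubsection{Evaluation of $C(D_L)$}

Since $H(\Y_1)\le N$, we have $C(D_L)\le N$. For achievability, send $\bar M=(M_1,\ldots,M_L)\in(\mathbb F_2^N)^L$ in $L$ channel uses by
\[
\X_t=(M_t,M_1,\ldots,M_L),\qquad t\in[1:L].
\]
The communication Rx reads $\bar M$ without error, so the rate is $N$. For time $t$, the sensing Rx forms the list
\[
\cL_t=\{(m_t,m_1,\ldots,m_L):\ B_s\bar m=B_s\bar M\text{ for all }s\ne t\},
\]
which contains $\X_t$.

Collect the rows $\omega$ with $t\in\sigma(\omega)$ from the $L-1$ matrices $B_s$, $s\ne t$, and restrict them to block $t$. This gives $(L-1)L^{L-1}=N-N/L$ independent uniform vectors in $\mathbb F_2^N$. By a union bound over their nonzero linear combinations, they are linearly independent except with probability at most $2^{-N/L}=D_L$.

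Suppose they are linearly independent. We claim that $\cL_t$ is admissible. If $t\in\cJ$, then $x_\cJ$ determines $x_0$. If $t\notin\cJ$, consider the collected rows with $\sigma(\omega)\subseteq\cJ\cup\{t\}$. Their number is
\[
(L-1)\cdot L^{|\cJ|}(L-1)^{L-1-|\cJ|}=N-r(\cJ).
\]
Once $m_\cJ$ is fixed, these rows impose that many independent linear equations on $m_t$. At most $2^{r(\cJ)}$ values of $x_0=m_t$ remain, which proves the claim.

The sensing Rx outputs $\cL_t+(\X_t+\mathbf T_t)$ if $\cL_t$ is admissible, and a fixed admissible list otherwise. In the first case the output contains $\mathbf T_t$. The event that the collected rows are linearly dependent is independent of $B_t$, so the expected distortion is at most $D_L$. Repeating this block code gives $C(D_L)=N$.

\subsubsection{Upper Bound on $\Cl(D_L)$}

On an admissible list, the communication channel has almost no advantage over the sensing channel.

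\begin{lemma}[Hashing on Admissible Lists]\label{lem:hash}
If $p_\X$ is supported on an admissible list, then $I(\X;\Y_1)\le I(\X;\Y_2)+L$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:hash}.
\end{IEEEproof}

Let $p_{\U\X}$ be feasible at distortion $D_L$. By~\eqref{eq:list}, there is a map $\cL(\cdot)$ such that $W:=1\{\X\notin\cL(\U)\}$ has $\mathbb P\{W=1\}\le D_L$. Then
\[
\Delta(\U)\overset{(a)}{\le}1+I(\X;\Y_1|\U,W)-I(\X;\Y_2|\U,W)\overset{(b)}{\le}1+L+ND_L,
\]
where $(a)$ holds because $W$ is a binary function of $(\U,\X)$, and $(b)$ uses Lemma~\ref{lem:hash} when $W=0$ and $H(X_0)\le N$ when $W=1$. With~\eqref{eq:I2}, this gives $\Cl(D_L)\le r(\emptyset)+L+1+ND_L$. Dividing by $N$ proves Theorem~\ref{thm:sharp}.

\begin{remark}
In this construction and in~\eqref{eq:tern}, $\bS$ is independent of $(\X,\Y_1)$. Both examples therefore remain valid in the model of~\cite{Jiao}, where the communication Rx knows the state.
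\end{remark}

\subsection{A Special Gaussian Case}\label{sec:gauss}

Let
\[
\Y_1=H_1\X+\Z_1,\qquad \Y_2=H_2\X+G\bS+\Z_2,
\]
where $H_1$, $H_2$, and $G$ are arbitrary real matrices of compatible sizes. The vectors $\Z_1$, $\Z_2$, and $\bS$ are independent zero-mean Gaussians with covariances $\Sigma_1\succ0$, $\Sigma_2\succ0$, and $\Sigma_s\succeq0$. The distortion is squared error. Adding the constraint $\frac1n\sum_t\mathbb E\|\X_t\|^2\le P+\epsilon$ to Definition~\ref{def:ach} defines $C(D,P)$. The case $H_1=H_2=G=\Id$ is solved in~\cite{Peng}. The scalar case is treated in~\cite{Chen} and is closely related to~\cite{BS}.

Define
\begin{gather*}
\Sigma_g=G\Sigma_sG^\top+\Sigma_2,\qquad A_1=H_1^\top\Sigma_1^{-1}H_1,\qquad A_2=H_2^\top\Sigma_g^{-1}H_2,\\
F=\Sigma_sG^\top\Sigma_g^{-1},\qquad D_0=\tr(\Sigma_s-F\Sigma_gF^\top),\qquad\Omega=H_2^\top F^\top FH_2.
\end{gather*}
We can write $\bS=F(\Y_2-H_2\X)+\bS^\perp$, where $\bS^\perp$ is independent of $(\X,\Y_2)$ and has total variance $D_0$. Write $\Cov(\X|\Theta)$ for the error covariance matrix of $\mathbb E[\X|\Theta]$. For $\Theta=(\U,\Y_2)$ it follows that
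\begin{equation}\label{eq:gd}
d^*(\bS|\Theta)=D_0+\tr\big(\Omega\Cov(\X|\Theta)\big).
\end{equation}
The same identity holds for $(\bS_t,\X_t)$ with $\Theta=\Y_2^n$. For $\Sigma,E\succeq0$, put
\begin{align*}
\mathcal E(\Sigma)&=\Sigma(\Id+A_2\Sigma)^{-1}=\Sigma-\Sigma H_2^\top(H_2\Sigma H_2^\top+\Sigma_g)^{-1}H_2\Sigma,\\
\Lambda(E)&=E^{1/2}(A_1-A_2)E^{1/2},\qquad \Phi(E)=\tfrac12\log|\Id+\Lambda(E)_+|.
\end{align*}

\begin{theorem}\label{thm:gauss}
For $D\ge D_0$ and $P\ge0$, Gaussian superposition coding is optimal, and
\begin{equation}\label{eq:gauss}
\begin{aligned}
C(D,P)=\max_{\Sigma,E\succeq0}\ &\min\big\{\tfrac12\log|\Id+A_1\Sigma|,\ \tfrac12\log|\Id+A_2\Sigma|+\Phi(E)\big\}\\
\text{s.t. }\ &E\preceq\mathcal E(\Sigma),\qquad D_0+\tr(\Omega E)\le D,\qquad\tr\Sigma\le P.
\end{aligned}
\end{equation}
This is a convex program.
\end{theorem}

The proof uses channel enhancement~\cite{WSS}, with an explicit enhanced channel like the one used for the wiretap channel in~\cite{BLPS}.

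\begin{lemma}[Explicit Enhancement]\label{lem:enh}
For $E\succeq0$, $\Phi(E)=\inf\frac12\log|\Id+\Gamma E|$, where the infimum is over all $\Gamma$ with $\Gamma\succeq0$ and $\Gamma\succeq A_1-A_2$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:enh}.
\end{IEEEproof}

By Lemma~\ref{lem:enh}, $\Phi$ is an infimum of concave functions and is therefore concave. By the Schur complement, $E\preceq\mathcal E(\Sigma)$ is a linear matrix inequality in $(\Sigma,E)$. This proves the convexity claim.

\subsubsection{Proof of the Lower Bound}

As in~\cite{Peng}, the bound~\eqref{eq:lower} extends to Gaussian inputs under the power constraint by the usual discretization. Truncating the estimator makes the distortion due to decoding errors vanish.

Fix a feasible pair $(\Sigma,E)$. Let $\Pi$ be the orthogonal projection onto the positive eigenspace of $\Lambda(E)$, and put $E'=E^{1/2}\Pi E^{1/2}$. Then $0\preceq E'\preceq E\preceq\mathcal E(\Sigma)$.

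Consider the map $\kappa(E)=E(\Id-A_2E)^{-1}$ on the set of $E\succeq0$ with $A_2^{1/2}EA_2^{1/2}\prec\Id$. It is positive semidefinite and monotone: it equals $(E^{-1}-A_2)^{-1}$ for $E\succ0$, and the singular case follows by continuity. Its domain contains $\mathcal E(\Sigma)$, and $\kappa(\mathcal E(\Sigma))=\Sigma$. Hence $\Sigma_V:=\kappa(E')$ satisfies $0\preceq\Sigma_V\preceq\Sigma$ and $\mathcal E(\Sigma_V)=E'$.

Take $\X=\U+\mathbf V$ with independent $\U\sim\mathcal N(0,\Sigma-\Sigma_V)$ and $\mathbf V\sim\mathcal N(0,\Sigma_V)$. Then $\Cov(\X|\U,\Y_2)=E'\preceq E$, so the distortion constraint holds by~\eqref{eq:gd}. Moreover, $I(\X;\Y_i)=\frac12\log|\Id+A_i\Sigma|$, and
\[
\Delta(\U)=\frac12\log\frac{|\Id+A_1\Sigma_V|}{|\Id+A_2\Sigma_V|}=\frac12\log|\Id+(A_1-A_2)E'|=\frac12\log|\Id+\Lambda(E)\Pi|=\Phi(E).
\]
Thus the objective in~\eqref{eq:gauss} is achievable.

\subsubsection{Proof of the Upper Bound}

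For a given code, put $\Sigma=\frac1n\sum_t\mathbb E[\X_t\X_t^\top]$ and $E=\frac1n\sum_t\Cov(\X_t|\Y_2^n)$. The linear estimator $\Sigma H_2^\top(H_2\Sigma H_2^\top+\Sigma_g)^{-1}\Y_{2,t}$ has average error matrix $\mathcal E(\Sigma)$, so $E\preceq\mathcal E(\Sigma)$. By~\eqref{eq:gd}, the other two constraints hold up to $\epsilon$. The maximum entropy bound gives $I(\X^n;\Y_i^n)\le\frac n2\log|\Id+A_i\Sigma|$ for $i=1,2$.

Let $\Gamma$ be as in Lemma~\ref{lem:enh}, and let $\tilde\Y_t=\Gamma^{1/2}\X_t+\tilde\Z_t$ with independent standard Gaussian noise. Up to sufficient statistics, an observation $H\X+\Z$ with Gaussian noise of covariance $\Sigma_Z$ is determined by $H^\top\Sigma_Z^{-1}H$, and these matrices add over independent observations. Since $A_2+\Gamma\succeq A_1$, the output $\Y_1$ is stochastically degraded with respect to $(\Y_2,\tilde\Y)$. Therefore
\begin{align*}
I(\X^n;\Y_1^n)&\le I(\X^n;\Y_2^n)+\sum_t\big[h(\tilde\Y_t|\Y_2^n)-h(\tilde\Z_t)\big]\\
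&\le\frac n2\log|\Id+A_2\Sigma|+\frac n2\log|\Id+\Gamma E|,
\end{align*}
where the last step uses the conditional maximum entropy bound and concavity of the log-determinant. Take the infimum over $\Gamma$ and apply Fano's inequality. The feasible set is compact and all functions involved are continuous, so letting $\epsilon\to0$ proves Theorem~\ref{thm:gauss}.

\section{Conclusion}\label{sec:concl}

Superposition coding attains at least a fraction $1-1/e$ of the capacity-distortion function of every finite-alphabet bistatic ISAC channel, and no larger fraction can be guaranteed. It is exactly optimal for products of piecewise ordered channels with additive distortion, and for linear Gaussian models under squared error. We have not obtained an exact computable formula for $C(D)$ on general channels. Theorem~\ref{thm:ternary} shows that no fixed number of letters in the superposition bound provides one, even for less noisy channels.

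\appendices

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Take $p_{\X^n}$ satisfying~\eqref{eq:fano}, and put $\rho=\frac1nI(\X^n;\Y_1^n)$. By Remark~\ref{rem:basic}, all outputs are conditionally independent given $\X^n$. So if $Z$ is $\Y_{1,t}$ or $\Y_{2,t}$, and $\Theta,\Theta'$ are collections of other outputs, then
\begin{equation}\label{eq:sub}
I(\X^n;Z|\Theta)=H(Z|\Theta)-H(Z|\X_t)=I(\X_t;Z|\Theta)\ge I(\X_t;Z|\Theta,\Theta').
\end{equation}

Let $Q$ be an independent uniform index in $[1:n]$, and let $(\X,\Y_1,\Y_2,\bS)$ be the variables at time $Q$. Memorylessness gives
\begin{equation}\label{eq:single}
\rho\le I(\X;\Y_1),\qquad\tfrac1nI(\X^n;\Y_2^n)\le I(\X;\Y_2).
\end{equation}
For $a\in[0,1]$, let $\cI_a\subseteq[1:n]$ contain each index with probability $a$, independently of everything else. Write $\Y_{1,\cI}=(\Y_{1,t})_{t\in\cI}$, and define
\[
\U_a:=\big(Q,\ \cI_a\setminus\{Q\},\ \Y_{1,\cI_a\setminus\{Q\}},\ \Y_2^{n\setminus Q}\big).
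\]
Then $\U_a\leftrightarrow\X\leftrightarrow(\Y_1,\Y_2,\bS)$. Since $(\U_a,\Y_2)$ determines $(Q,\Y_2^n)$,
\begin{equation}\label{eq:feas}
d^*(\bS|\U_a,\Y_2)\le D+\epsilon\qquad\text{for every }a.
\end{equation}

For a fixed set $\cI$, let $g(\cI)=\frac1nI(\X^n;\Y_{1,\cI},\Y_2^n)$, and consider the polynomial $\varphi(a)=\mathbb E[g(\cI_a)]$. It satisfies
\begin{equation}\label{eq:ends}
\varphi(0)\le I(\X;\Y_2),\qquad\varphi(1)\ge\rho.
\end{equation}
Differentiating with respect to the inclusion probability of each index in turn, and using~\eqref{eq:sub}, we get
\begin{equation}\label{eq:der}
\varphi'(a)=\sum_{t=1}^n\mathbb E\big[g(\cI_a\cup\{t\})-g(\cI_a\setminus\{t\})\big]=I(\X;\Y_1|\U_a,\Y_2).
\end{equation}

Next, for every fixed $\cI$, the chain rule and~\eqref{eq:sub} give
\begin{align*}
n\,g(\cI)&=I(\X^n;\Y_{1,\cI})+I(\X^n;\Y_2^n|\Y_{1,\cI})\\
&\ge\sum_{t\in\cI}I(\X_t;\Y_{1,t}|\Y_1^{t-1})+\sum_{t=1}^nI(\X_t;\Y_{2,t}|\Y_{1,\cI\cup\{t\}},\Y_2^{n\setminus t}).
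\end{align*}
Averaging over $\cI=\cI_a$ yields
\begin{align}
\varphi(a)&\ge a\rho+I(\X;\Y_2|\U_a,\Y_1)\notag\\
&\overset{(a)}{=}a\rho+\varphi'(a)-\Delta(\U_a),\label{eq:ode}
\end{align}
where $(a)$ follows from~\eqref{eq:der} and the two chain rule expansions of $I(\X;\Y_1,\Y_2|\U_a)$.

The function $a\mapsto\Delta(\U_a)$ is a polynomial. Let $a^*$ maximize it on $[0,1]$. Multiplying~\eqref{eq:ode} by $e^{-a}$ and integrating, we obtain
\[
\varphi(0)-\frac{\varphi(1)}{e}=\int_0^1e^{-a}\big(\varphi(a)-\varphi'(a)\big)\,\mathrm da\ge\Big(1-\frac2e\Big)\rho-\Big(1-\frac1e\Big)\Delta(\U_{a^*}).
\]
By~\eqref{eq:ends}, this implies
\[
\rho\le\frac{e}{e-1}I(\X;\Y_2)+\Delta(\U_{a^*}).
\]
Combining this with~\eqref{eq:single} and~\eqref{eq:feas}, and letting $\epsilon\to0$, proves the first inequality in~\eqref{eq:upper}.

For the second, take a maximizing $p_{\U\X}$. We may assume that $\Delta(\U)\ge0$. Otherwise, replacing $\U$ by $\X$ raises $\Delta$ to zero and does not increase the distortion. Then
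\[
\frac{e}{e-1}I(\X;\Y_2)+\Delta(\U)\le\frac{e}{e-1}\big(I(\X;\Y_2)+\Delta(\U)\big),
\]
and the claim follows from~\eqref{eq:lower}.

\section{Proof of Lemma~\ref{lem:hash}}\label{app:hash}

We adapt the collision argument for universal hashing~\cite{BBCM}. Let $\X'$ be an independent copy of $\X$, and put $\pi(b,\bar x)=\mathbb P\{b\bar X'=b\bar x\}$. Write $p_0$ and $p_\cJ$ for the laws of $X_0$ and $X_\cJ$, with $p_\emptyset=1$.

Suppose that $\bar x'$ and $\bar x$ agree on exactly the blocks in $\cJ$. Each of the $r(\cJ)$ rows with $\sigma(\omega)\not\subseteq\cJ$ annihilates $\bar x'-\bar x$ with probability $1/2$, independently. The other rows always do. Hence
\[
\mathbb E[\pi(B,\bar x)]\le\sum_{\cJ\subseteq[1:L]}p_\cJ(x_\cJ)\,2^{-r(\cJ)}.
\]
Now $H(B\bar X|B)=\mathbb E[-\log\pi(B,\bar X)]$. Applying Jensen's inequality first over $B$ and then over $\X$ gives
\[
H(X_0)-H(B\bar X|B)\le\log\sum_{\cJ\subseteq[1:L]}2^{-r(\cJ)}\,\mathbb E\Big[\frac{p_\cJ(X_\cJ)}{p_0(X_0)}\Big].
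\]
Since $p(x_0,x_\cJ)\le p_0(x_0)$, admissibility implies
\[
\mathbb E\Big[\frac{p_\cJ(X_\cJ)}{p_0(X_0)}\Big]\le\sum_{x_\cJ}p_\cJ(x_\cJ)\,\big|\{x_0:p(x_0,x_\cJ)>0\}\big|\le2^{r(\cJ)}.
\]
There are $2^L$ sets $\cJ$, so $H(X_0)-H(B\bar X|B)\le L$. The left side is $I(\X;\Y_1)-I(\X;\Y_2)$.

\section{Proof of Lemma~\ref{lem:enh}}\label{app:enh}

For any feasible $\Gamma$, the matrix $E^{1/2}\Gamma E^{1/2}$ dominates both $0$ and $\Lambda(E)$. By Weyl's monotonicity theorem, its ordered eigenvalues dominate those of $\Lambda(E)_+$. Thus $\frac12\log|\Id+\Gamma E|\ge\Phi(E)$.

Conversely, let $E_\delta=E+\delta\Id$ with $\delta>0$, and put $\Gamma_\delta=E_\delta^{-1/2}\Lambda(E_\delta)_+E_\delta^{-1/2}$. This matrix is feasible, and
\[
\tfrac12\log|\Id+\Gamma_\delta E|\le\tfrac12\log|\Id+\Gamma_\delta E_\delta|=\Phi(E_\delta).
\]
Since $\Phi$ is continuous, letting $\delta\to0$ completes the proof.

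\section{Proof of the Less Noisy Property in Theorem~\ref{thm:ternary}}\label{app:ln}

For an input distribution $p=(p_0,p_1,p_2)$, let
\[
\psi(p):=I(X;Y_1)-I(X;Y_2)=\frac14\sum_x\big[(1-p_x)\log(1-p_x)-p_x\log p_x\big].
\]
Since $I(U;Y_1)-I(U;Y_2)=\psi(p_X)-\mathbb E[\psi(p_{X|U})]$, it suffices to show that $\psi$ is concave. At an interior point, its second derivative in a direction $v$ with $v_0+v_1+v_2=0$ is
\[
-\frac1{4\ln2}\sum_x\frac{1-2p_x}{p_x(1-p_x)}\,v_x^2.
\]
If all $p_x\le1/2$, every summand is nonnegative. Otherwise, say $p_0>1/2$. Let $w(q)=q(1-q)/(1-2q)$ for $0<q<1/2$. Since $w(q)/q$ is increasing, $w(p_1)+w(p_2)\le w(p_1+p_2)=w(1-p_0)$. The Cauchy--Schwarz inequality then gives
\[
\frac{v_1^2}{w(p_1)}+\frac{v_2^2}{w(p_2)}\ge\frac{(v_1+v_2)^2}{w(p_1)+w(p_2)}\ge\frac{v_0^2}{w(1-p_0)}.
\]
The summand for $x=0$ is $-v_0^2/w(1-p_0)$, so the sum is again nonnegative. Hence $\psi$ is concave.

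\end{document}
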